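\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^1}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}_{\omega}}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\newtheorem{remark}[thm]{REMARK}


\begin{document}
\title[A short proof of global control of the heat flow]{A short proof of the global controllability to harmonic maps of the heat flow from a circle to a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coron and Xiang proved that the harmonic map heat flow from a circle to $\Sph^k$, $k\geq 2$, can be steered from any state of finite energy to any harmonic map by a localized control. We give a short proof of this theorem. We cut the circle inside the control region and let the resulting arc evolve with free ends. Its energy then decays exponentially, however large it is, by the Poincar\'e inequality. Thus the non-constant harmonic maps, which the original proof has to approach and cross one energy level at a time, are no longer an obstacle. The argument also bounds the control time by a logarithm of the initial energy.
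\end{abstract}
\subjclass[2020]{35K58, 93B05, 93C20}
\thanks{\textit{Keywords.} harmonic map heat flow, global controllability, Neumann condition, time iteration.}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The harmonic map heat flow of Eells and Sampson \cite{ES} is the gradient flow of the Dirichlet energy. When the domain is the circle $\T:=\R/2\pi\mathbb{Z}$, it deforms closed curves, and its steady states, the harmonic maps, are the constants and the closed geodesics of constant speed; see Ottarsson \cite{Ott}. We take as target the unit sphere $\Sph^k\subset\R^{k+1}$, and let a force $f$ with values in $\R^{k+1}$ act on a nonempty open set $\omega\subset\T$:
\begin{equation}\label{eq:flow}
u_t-u_{xx}=|u_x|^2u+\one f^{u^\perp},\qquad f^{u^\perp}:=f-(f\cdot u)u.
\end{equation}
For a curve $g$ parametrized by $[0,2\pi]$, closed or not, and for $M>0$, we set
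\[
E(g):=\int_0^{2\pi}|g_x|^2\,dx,\qquad \mathbf{H}(M):=\{g\in H^1(\T;\Sph^k):\ E(g)\leq M\}.
\]

Liu \cite{Liu} studied the control of the flow from a three-dimensional domain to $\Sph^2$. His result for large data uses an external field acting on the whole domain. Localized controls were considered for wave maps on the circle by Krieger and Xiang \cite{KX} and by Coron, Krieger and Xiang \cite{CKX1,CKX2}. For \eqref{eq:flow}, the global controllability to harmonic maps is due to Coron and Xiang \cite[Theorem 1.14]{CX}, and theirs is the only proof we know of. More recent works treat the local controllability of the Landau--Lifshitz--Gilbert equation \cite{JT} and the effect of boundary controls on blow-up in the disk \cite{Xi}.

\subsection{The main result}
We prove the theorem of Coron and Xiang in the following form.

\begin{thm}[Global controllability]\label{thm:main}
Let $k\geq2$. There is a constant $C_*$, depending only on $\omega$, with the following property. Let $M>0$ and
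\[
T\geq T(M):=C_*+2\log(1+M).
\]
Given $u_0\in\mathbf{H}(M)$ and a harmonic map $u_f:\T\to\Sph^k$, one can construct a control $f\in L^\infty(0,T;L^2(\T))$ for which the solution of \eqref{eq:flow} with $u(0)=u_0$ satisfies $u(T)=u_f$.
\end{thm}

\begin{remark}
As in \cite{CX}, the time does not depend on $u_f$, and the control is explicit: it is given by formulas in terms of the uncontrolled flow and of the linear controls \eqref{eq:h}. The formula for $T(M)$ is a by-product of our proof. In \cite{CX} this time comes from compactness arguments and is not estimated.
\end{remark}

\subsection{The strategy for the proof}
The difficulty in \cite{CX} is that the uncontrolled flow may stall at each of the critical energies $2\pi N^2$. The proof given there shows that the flow approaches the set of harmonic maps, uniformly on $\mathbf{H}(M)$. It then pushes the energy below the critical level by a power series expansion around a closed geodesic, and repeats this for each lower level. Near the constants, it derives null controllability from a quantitative rapid stabilization theorem. We need none of these arguments. Our proof has three steps.

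\begin{itemize}
\item[Step 1.] \emph{Cut the circle.} A map solves \eqref{eq:flow} for some control as soon as it solves the uncontrolled equation outside $\omega$. We may therefore open the curve at a point of $\omega$ and let it evolve with Neumann conditions. The speed of the curve now vanishes at both ends, and the Poincar\'e inequality makes the energy decay like $e^{-t/2}$, with no smallness assumption. To keep a closed curve, we run back along the arc inside $\omega$.
\item[Step 2.] \emph{Reach a constant.} Near a constant, we use the null control of the linear heat equation. The energy inequality shows directly that the error is quadratic, and an iteration removes it.
\item[Step 3.] \emph{Reach the target.} Along a geodesic, \eqref{eq:flow} is the linear heat equation.
\end{itemize}

The new idea is in Step 1. Passing between interior and boundary controls by restriction and extension is classical, and \cite[Section 5]{CX} already solves a Dirichlet problem on an arc, for states lying on a geodesic, and closes the curve inside $\omega$. What we add is that, with free ends, cutting handles arbitrary states. The iteration in Step 2 is a known scheme, used for bilinear problems by Alabau-Boussouira, Cannarsa and Urbani \cite{ACU} and related to the method of Liu, Takahashi and Tucsnak \cite{LTT}; see the survey by Marbach \cite{Mar}. Step 3 is the argument of \cite[Section 5.1]{CX} in our notation. Apart from standard parabolic theory, the only result we use without proof is the inequality \eqref{eq:spectral} for trigonometric polynomials, on which \cite{CX} also relies.

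\subsection{The organization of the paper}
Section \ref{sec:prelim} recalls classical facts on the Cauchy problem and on the linear heat equation. Sections \ref{sec:approx}, \ref{sec:local} and \ref{sec:exact} carry out Steps 1, 2 and 3.

\section{Preliminary part}\label{sec:prelim}

We write $\|\cdot\|_r$ for the norm of $L^r(\T)$ and $C$ for constants depending at most on $\omega$. Since Fourier coefficients are bounded by the $L^1$ norm, and $\sum_{n}(1+n^2)e^{-2n^2t}\leq Ct^{-3/2}$ for $t\in(0,1]$, the heat semigroup satisfies
\begin{equation}\label{eq:smoothing}
\|e^{t\Delta}g\|_{H^1}\leq Ct^{-3/4}\|g\|_1\quad\forall t\in(0,1].
\end{equation}

\subsection{Well-posedness and trajectories}
Let $\X_T:=H^1(0,T;L^2)\cap L^2(0,T;H^2)$, a subspace of $C([0,T];H^1)$. The next lemma is standard and holds on a circle of any length.

\begin{lem}\label{lem:wp}
For $u_0\in H^1(\T;\Sph^k)$ and $f\in L^\infty(0,T;L^2)$, equation \eqref{eq:flow} has a unique solution in $C([0,T];H^1)$ with $u(0)=u_0$. It belongs to $\X_T$, takes its values in $\Sph^k$, and satisfies
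\begin{equation}\label{eq:energy}
E(u(t))+\int_0^t\|u_t\|_2^2\leq E(u_0)+\int_0^t\|f\|_2^2\quad\forall t\in[0,T].
\end{equation}
If $f=0$, then $u$ is smooth for $t>0$, and up to $t=0$ when $u_0$ is smooth.
\end{lem}

\begin{proof}
The inequality $\|g_x\|_\infty^2\leq C\|g_x\|_2\|g_{xx}\|_2$ gives
\[
\big\||u_x||v_x|\big\|_{L^2(0,T;L^2)}\leq CT^{1/4}\|u\|_{L^\infty H^1}\|v\|_{L^\infty H^1}^{1/2}\|v\|_{L^2H^2}^{1/2}.
\]
The contraction principle in $C([0,T];H^1)\cap L^2(0,T;H^2)$ thus yields a solution in $\X_T$ for small $T$, which continues as long as its $H^1$ norm is bounded. Uniqueness follows from \eqref{eq:smoothing}, because the right-hand side of \eqref{eq:flow} is Lipschitz from bounded sets of $H^1$ to $L^1$. The function $m=|u|^2-1$ solves $m_t-m_{xx}=2(|u_x|^2-\one f\cdot u)m$ with $m(0)=0$ and a potential in $L^\infty L^1$, so $m=0$. Hence $u\cdot u_t=0$ and
\[
\frac{d}{dt}E(u)=-2\int_{\T}u_t\cdot u_{xx}=-2\|u_t\|_2^2+2\int_\omega f\cdot u_t\leq-\|u_t\|_2^2+\|f\|_2^2.
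\]
This gives \eqref{eq:energy} and global existence. The last assertion is the usual parabolic regularity.
\end{proof}

We call these solutions \emph{trajectories}, and write $a\xrightarrow{\,T\,}b$ if a trajectory goes from $a$ to $b$ in time $T$. Trajectories can be concatenated. For a map $u$ with values in $\Sph^k$, the residual
\[
\Res(u):=u_t-u_{xx}-|u_x|^2u
\]
is orthogonal to $u$, since $u\cdot u_t=0$ and $u\cdot u_{xx}=-|u_x|^2$. Therefore \emph{a sphere-valued map $u\in\X_T$ is a trajectory, with control $f=\Res(u)$, as soon as $\Res(u)$ belongs to $L^\infty(0,T;L^2)$ and vanishes outside $\omega$.}

\subsection{The linear heat equation}
We use the spectral inequality \cite{LR,JL}, which on the circle is a form of Tur\'an's lemma \cite{Naz}: there is $\kappa=\kappa(\omega)\geq1$ such that, for all $\lambda\geq1$ and all trigonometric polynomials $P$ of degree at most $\lambda$,
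\begin{equation}\label{eq:spectral}
\int_{\T}|P|^2\leq e^{(\kappa-1)\lambda}\int_\omega|P|^2.
\end{equation}
It has the following classical consequence. We recall the construction of Lebeau and Robbiano \cite{LR} only to show that the control is explicit and bounded in time.

\begin{lem}\label{lem:linear}
Let $C_0:=8\kappa^2$ and $\tau\in(0,1]$. There is a linear map $\Lambda_\tau:L^2(\T)\to L^\infty(0,\tau;L^2(\T))$, of norm at most $e^{C_0/\tau}$, such that $\Lambda_\tau y_0$ vanishes outside $\omega$ and the solution of
\[
y_t-y_{xx}=\Lambda_\tau y_0,\qquad y(0)=y_0,
\]
satisfies $y(\tau)=0$.
\end{lem}

\begin{proof}
For $\lambda\geq1$, let $\Pi$ be the orthogonal projection onto the trigonometric polynomials of degree at most $\lambda$. By \eqref{eq:spectral}, $G:=\Pi\one\Pi$ is invertible on this space and $\|G^{-1}\|\leq e^{(\kappa-1)\lambda}$. Put $s:=2\kappa/\lambda$ and use the control
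\begin{equation}\label{eq:h}
h(t):=-s^{-1}\one G^{-1}\Pi e^{t\Delta}y_0\ \text{ on }(0,s),\qquad h(t):=0\ \text{ on }(s,2s).
\end{equation}
By Duhamel's formula $\Pi y(s)=0$, and both $\|h(t)\|_2$ and $\|y(s)\|_2$ are at most $e^{\kappa\lambda}\|y_0\|_2$. Hence $\|y(2s)\|_2\leq e^{-\lambda^2s}\|y(s)\|_2\leq e^{-\kappa\lambda}\|y_0\|_2$.

Do this successively with $\lambda_j:=2^{j+3}\kappa/\tau$, $j\geq0$. The durations add up to $\tau$. If $y_j$ is the state at the start of the $j$-th stage, the sequence $e^{\kappa\lambda_j}\|y_j\|_2$ is nonincreasing. So the control is bounded by $e^{\kappa\lambda_0}\|y_0\|_2=e^{C_0/\tau}\|y_0\|_2$, and $y(\tau)=\lim y_j=0$.
\end{proof}

On vector-valued functions, $\Lambda_\tau$ acts componentwise, with the same bound.

\section{Global approximate controllability}\label{sec:approx}

After a translation we may assume that $(-\delta,\delta)\subset\omega$ for some $\delta\in(0,\pi)$. Then the arc $K:=[\delta,2\pi-\delta]$ contains $\T\setminus\omega$. Fix a smooth function $\phi:[0,2\pi]\to[0,2\pi]$, first nondecreasing and then nonincreasing, such that
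\[
\phi(x)=x\ \text{ on }K,\qquad\phi=0\ \text{ near $0$ and near $2\pi$}.
\]
If $g:[0,2\pi]\to\Sph^k$ is a smooth curve, closed or not, then $g\circ\phi$ is a smooth \emph{closed} curve, which follows $g$ and then retraces its path. With $L:=2\max|\phi'|$, we have
\begin{equation}\label{eq:fold}
g\circ\phi=g\ \text{ on }K,\qquad E(g\circ\phi)\leq L\,E(g),
\end{equation}
the inequality coming from a change of variables on each of the two intervals where $\phi$ is monotone. For maps depending on $(t,x)$, the composition is taken in $x$.

\begin{prop}\label{prop:approx}
Let $k\geq2$, $u_0\in\mathbf{H}(M)$ and $t>0$. There is a smooth closed curve $b$ such that
\[
u_0\xrightarrow{\,1+t\,}b\qquad\text{and}\qquad E(b)\leq L^2Me^{-t/2}.
\]
\end{prop}

We need two lemmas. The first is the key estimate.

\begin{lem}[Decay with free ends]\label{lem:decay}
Let $v_0:[0,2\pi]\to\Sph^k$ be smooth, and constant near each end. There is a smooth map $v:[0,\infty)\times[0,2\pi]\to\Sph^k$ such that $\Res(v)=0$, $v(0)=v_0$ and
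\[
E(v(t))\leq e^{-t/2}E(v_0)\quad\forall t\geq0.
\]
\end{lem}

\begin{proof}
The even $4\pi$-periodic extension of $v_0$ is smooth. Let $v$ be the uncontrolled flow on $\R/4\pi\mathbb{Z}$ starting from it. By uniqueness $v$ is even in $x$, so $v_x=0$ at $x=0$ and at $x=2\pi$. Integrating by parts on $[0,2\pi]$, we get
\[
\frac{d}{dt}E(v)=-2\int_0^{2\pi}v_t\cdot v_{xx}=-2\int_0^{2\pi}|v_t|^2.
\]
At a fixed time, the speed $\rho:=|v_x|$ is Lipschitz and vanishes at both ends. As $v_x\cdot v=0$,
\[
\rho\rho_x=v_x\cdot v_{xx}=v_x\cdot v_t .
\]
Thus $|\rho_x|\leq|v_t|$ where $\rho>0$, while $\rho_x=0$ almost everywhere on $\{\rho=0\}$. The Poincar\'e inequality in $H^1_0(0,2\pi)$ now gives
\[
E(v)=\int_0^{2\pi}\rho^2\leq4\int_0^{2\pi}\rho_x^2\leq4\int_0^{2\pi}|v_t|^2=-2\frac{d}{dt}E(v).\qedhere
\]
\end{proof}

The second lemma allows us to replace the part of the curve that lies outside $K$. It is the only place where the assumption $k\geq2$ enters.

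\begin{lem}[Switching]\label{lem:switch}
Let $k\geq2$, $t_0<t_1$, and let $u,\tilde u:[t_0,t_1]\times\T\to\Sph^k$ be smooth maps such that $u=\tilde u$ and $\Res(u)=0$ on $[t_0,t_1]\times K$. Then $u(t_0)\xrightarrow{\,t_1-t_0\,}\tilde u(t_1)$.
\end{lem}

\begin{proof}
Since $k\geq2$, the images of the smooth curves $u(t_0)$ and $\tilde u(t_0)$ have measure zero in $\Sph^k$, so both miss some point $q$. By continuity, $u$ and $\tilde u$ miss $q$ on $[t_0,t_*]\times\T$ for some $t_*\in(t_0,t_1)$. Let $\sigma:\Sph^k\setminus\{q\}\to\R^k$ be the stereographic projection, and let $\alpha(t)$ be smooth, with $\alpha(t_0)=0$ and $\alpha=1$ near $t_*$. Set
\[
U:=\sigma^{-1}\big((1-\alpha)\,\sigma(u)+\alpha\,\sigma(\tilde u)\big)\ \text{ for }t\leq t_*,\qquad U:=\tilde u\ \text{ for }t\geq t_*.
\]
This map is smooth and goes from $u(t_0)$ to $\tilde u(t_1)$. It equals $u$ on $[t_0,t_1]\times K$, so $\Res(U)$ vanishes outside $\omega$ and $U$ is a trajectory.
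\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
Let $w$ be the uncontrolled flow starting from $u_0$, and let $v$ be given by Lemma \ref{lem:decay} for $v_0:=w(1)\circ\phi$. We follow $w$ up to time $1/2$. On $[1/2,1]$ we apply Lemma \ref{lem:switch} to the smooth maps $w$ and $w\circ\phi\circ\phi$, which agree on $K$. This gives $u_0\xrightarrow{\,1\,}v_0\circ\phi$.

The map $v\circ\phi$ is smooth on $[0,\infty)\times\T$ and agrees with $v$ on $K$, so it is a trajectory. In time $t$ it leads from $v_0\circ\phi$ to $b:=v(t)\circ\phi$. By \eqref{eq:fold}, Lemma \ref{lem:decay} and \eqref{eq:energy},
\[
E(b)\leq Le^{-t/2}E(v_0)\leq L^2e^{-t/2}E(w(1))\leq L^2Me^{-t/2}.\qedhere
\]
\end{proof}

\section{Quantitative local null controllability}\label{sec:local}

The next statement is \cite[Theorem 1.8]{CX}. We deduce it directly from Lemma \ref{lem:linear}.

\begin{prop}\label{prop:local}
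There is $B=B(\omega)>0$ such that, if $T\in(0,1]$, $p\in\Sph^k$ and $u_0\in H^1(\T;\Sph^k)$ satisfy $\|u_0-p\|_{H^1}\leq e^{-6B/T}$, then $u_0\xrightarrow{\,T\,}p$, with a control of norm at most $e^{6B/T}\|u_0-p\|_{H^1}$ in $L^\infty(0,T;L^2)$.
\end{prop}

\begin{proof}
\emph{The error is quadratic.} Let $\tau\in(0,1]$ and let $u_0\in H^1(\T;\Sph^k)$ be arbitrary for the moment. Put $d:=\|u_0-p\|_{H^1}$ and $A:=e^{C_0/\tau}$. Let $u$ be the solution of \eqref{eq:flow} on $[0,\tau]$ starting from $u_0$, with $f:=\Lambda_\tau(u_0-p)$. Then $\|f(t)\|_2\leq Ad$, and \eqref{eq:energy} gives
\[
E(u(t))\leq2A^2d^2,\qquad\|u(t)-p\|_2\leq d+\int_0^t\|u_t\|_2\leq3Ad.
\]
Since $|u_0|=|p|=1$, we have $(u_0-p)\cdot p=-\frac12|u_0-p|^2$. By linearity, $f\cdot p=-\frac12\Lambda_\tau(|u_0-p|^2)$, so that $\|f(t)\cdot p\|_2\leq CAd^2$. Now \eqref{eq:flow} reads
\[
(\partial_t-\partial_x^2)(u-p)=f+Q,\qquad Q:=\big(|u_x|^2-f\cdot(u-p)-f\cdot p\big)u,
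\]
and the bounds above show that $\|Q(t)\|_1\leq CA^2d^2$. In Duhamel's formula at time $\tau$, the contributions of $u_0-p$ and of $f$ cancel, by Lemma \ref{lem:linear}. Hence, by \eqref{eq:smoothing},
\begin{equation}\label{eq:quadratic}
\|u(\tau)-p\|_{H^1}=\Big\|\int_0^\tau e^{(\tau-t)\Delta}Q(t)\,dt\Big\|_{H^1}\leq CA^2d^2\leq e^{B/\tau}d^2
\end{equation}
for some $B\geq C_0$ depending only on $\omega$.

\emph{Iteration.} Apply this construction on consecutive intervals of lengths $\tau_j:=\frac T3(\frac23)^j$, $j\geq0$, which add up to $T$. Let $d_j$ be the $H^1$ distance from the state to $p$ at the start of the $j$-th interval, and put $r_j:=e^{2B/\tau_j}d_j$. By \eqref{eq:quadratic},
\[
r_{j+1}=e^{3B/\tau_j}d_{j+1}\leq e^{4B/\tau_j}d_j^2=r_j^2 .
\]
By assumption $r_0=e^{6B/T}d_0\leq1$, so $r_j\leq r_0$ for all $j$. It follows that $d_j\to0$, and that the $j$-th control has norm at most $e^{C_0/\tau_j}d_j\leq r_0$. The concatenated control thus belongs to $L^\infty(0,T;L^2)$. The corresponding solution lies in $C([0,T];H^1)$ by Lemma \ref{lem:wp}, and so $u(T)=p$.
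\end{proof}

\section{Global exact controllability to harmonic maps}\label{sec:exact}

\begin{prop}\label{prop:target}
Let $k\geq2$, $p\in\Sph^k$, $\tau\in(0,1]$, and let $u_f$ be a harmonic map. Then $p\xrightarrow{\,3\tau\,}u_f$.
\end{prop}

\begin{proof}
Let $\gamma:\R\to\Sph^k$ be a geodesic, that is, $\gamma''+|\gamma'|^2\gamma=0$. Let $\theta:\T\to\R$ be smooth, with $\theta''=0$ on $K$. Take the solution $y$ of Lemma \ref{lem:linear} with $y_0=-\theta$. Then $z:=y+\theta$ belongs to $\X_\tau$ and goes from $0$ to $\theta$. The map $\gamma(z)$ also belongs to $\X_\tau$, and by the chain rule
\[
\Res(\gamma(z))=(z_t-z_{xx})\,\gamma'(z)=-(\Lambda_\tau\theta+\theta'')\,\gamma'(z).
\]
This residual lies in $L^\infty(0,\tau;L^2)$ and vanishes outside $\omega$. Hence $\gamma(0)\xrightarrow{\,\tau\,}\gamma\circ\theta$.

We use this first with $\theta=1$ and a geodesic such that $\gamma(0)=p$ and $\gamma(1)=u_f(0)$. We use it again with $\theta=\phi$ and $\gamma=u_f$, seen as a $2\pi$-periodic geodesic. This gives the first two arrows in
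\[
p\xrightarrow{\,\tau\,}u_f(0)\xrightarrow{\,\tau\,}u_f\circ\phi\xrightarrow{\,\tau\,}u_f.
\]
The third is Lemma \ref{lem:switch}, applied to the time-independent maps $u_f\circ\phi$ and $u_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $C_*:=5+24B+2\log(5L^2)$ and let $T\geq T(M)$. Let $b$ be given by Proposition \ref{prop:approx} with $t=T-5$, and put $p:=b(0)$. Since $b-p$ vanishes at $0$ and $2\pi$, the Poincar\'e inequality yields
\[
\|b-p\|_{H^1}^2\leq5E(b)\leq5L^2Me^{-(T-5)/2}\leq e^{-12B}.
\]
Propositions \ref{prop:approx}, \ref{prop:local} and \ref{prop:target} then give
\[
u_0\xrightarrow{\,T-4\,}b\xrightarrow{\,1\,}p\xrightarrow{\,3\,}u_f.\qedhere
\]
\end{proof}

\end{document}
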